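\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}
\usepackage[unicode]{hyperref}
\usepackage{chngcntr}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\AAA}{\mathbf{A}}
\newcommand{\shO}{\mathscr{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\me}{\widetilde{\alpha}}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
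\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The minimal exponent and the Milnor numbers of plane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu^{(i)}$ be the Milnor number of a general $i$-dimensional section of an isolated
hypersurface singularity. We prove that the minimal exponent is at least
$\sum_i\mu^{(i-1)}/(\mu^{(i)}+\mu^{(i-1)})$ for all singularities of corank at most three, in
particular for all surfaces in $\CC^3$, and we determine when equality holds. This gives a sharp
lower bound for the Milnor number, numerical criteria for $k$-rational and $k$-Du Bois
singularities, and a strengthening in every dimension of the bound conjectured by Teissier and
proved by Dirks and Musta\c{t}\u{a}.
\end{abstract}

\maketitle

\section{Introduction}

For a hypersurface $Z$ in a smooth complex variety, the higher versions of Du Bois and rational
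singularities are governed by one number, the minimal exponent $\me$. The hypersurface is $k$-Du
Bois if and only if $\me\geq k+1$, by \cite{MOPW} and \cite{JKSY}. It is $k$-rational if and only if
$\me>k+1$, by a theorem of Musta\c{t}\u{a} and Popa \cite[Theorem~E]{MP}, found independently by
Saito. The minimal exponent is defined through the Bernstein--Sato polynomial and is hard to
compute. To apply these criteria one therefore wants sharp lower bounds for it in terms of
elementary invariants.

For the log canonical threshold of an ideal of finite colength such bounds are known. De Fernex,
Ein and Musta\c{t}\u{a} \cite{dFEM} proved that $\lct(\fa)\geq n/e(\fa)^{1/n}$. Demailly and Pham
\cite{DP} refined this to $\lct(\fa)\geq\sum_i e_{i-1}/e_i$, where $e_i$ is the multiplicity of the
restriction of $\fa$ to a general $i$-dimensional subspace.

Suppose now that $f$ has an isolated singularity at $0\in\CC^n$. Let $\mu^{(i)}$ be the Milnor
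number of its restriction to a general $i$-dimensional linear subspace, with $\mu^{(0)}=1$, and put
$$\theta_i=\frac{\mu^{(i)}}{\mu^{(i-1)}},\qquad t_i=\frac{1}{\theta_i+1},\qquad
T(f)=t_1+\cdots+t_n.$$
The counterpart of the Demailly--Pham inequality is
\[\me(f)\geq T(f).\tag{$\star$}\]
The number $\theta_i$ is a weighted mean of the polar quotients of the $i$-dimensional section
\cite{Te77a}. Let $\Theta_i\geq\theta_i$ be the largest of these quotients. Teissier \cite{Te80}
conjectured that $\me(f)\geq\sum_i1/(\Theta_i+1)$. After work of Loeser \cite{Loe} and of Elduque and
Musta\c{t}\u{a} \cite{EM}, this was proved by Dirks and Musta\c{t}\u{a} \cite{DM}. The inequality
($\star$) is the natural strengthening in which maxima are replaced by means, and no originality
is claimed for its formulation. The difference can be large, since a single branch of the polar
curve can make $\Theta_i$ big while hardly changing $\theta_i$; see Example~\ref{ex}. For upper
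bounds on $\me$ in terms of the Jacobian ideal, see \cite{Mus}.

\medskip

\noindent
{\bf Results in corank at most three.}
The \emph{corank} of $f$ is the dimension of the kernel of its Hessian at $0$.

\begin{intro-theorem}\label{main}
If $f$ has an isolated singularity of corank at most $3$ at $0\in\CC^n$, then
$$\me(f)\geq\sum_{i=1}^n\frac{\mu^{(i-1)}}{\mu^{(i)}+\mu^{(i-1)}}.$$
Equality holds if and only if, in suitable coordinates, $f$ is semi-quasi-homogeneous of degree $1$
with weights $t_1,\ldots,t_n$.
\end{intro-theorem}

Every isolated surface singularity in $\CC^3$ is covered, and no nondegeneracy is assumed.
Equality holds for all $x^p+y^q+z^r$. As a first consequence we get the analogue of the inequality
in \cite{dFEM}.

\begin{intro-corollary}\label{milnor}
If $f$ has an isolated singularity of corank $r\in\{1,2,3\}$ and Milnor number $\mu$, then
$$\me(f)\geq\frac{n-r}{2}+\frac{r}{\mu^{1/r}+1}.$$
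Every isolated singularity in $\CC^3$ satisfies $\mu\geq\big(3/\me(f)-1\big)^3$, with equality if and
only if its projectivized tangent cone is smooth.
\end{intro-corollary}

The second consequence is a test for higher singularities that only involves colengths of ideals.

\begin{intro-corollary}\label{krat}
Let $Z=\{f=0\}$ have an isolated singularity of corank at most $3$, and let $k\geq0$. If
$T(f)\geq k+1$, then $Z$ is $k$-Du Bois. If $T(f)>k+1$, then $Z$ is $k$-rational.
\end{intro-corollary}

\noindent
{\bf Results in arbitrary corank.}
Together with \cite{DM}, Theorem~\ref{main} strengthens Teissier's inequality for all isolated
singularities.

\begin{intro-corollary}\label{general}
Let $f$ have an isolated singularity of corank $r$ at $0\in\CC^n$, and put $j=\min\{n,n-r+3\}$. Then
$$\me(f)\geq\sum_{i\leq j}\frac{1}{\theta_i+1}+\sum_{i>j}\frac{1}{\Theta_i+1}.$$
\end{intro-corollary}

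\noindent
\emph{Note.}
These results fall short of ($\star$) in general. This paper neither proves nor disproves it in
corank at least $4$. Remark~\ref{higher} indicates where the argument stops.

\medskip

\noindent
{\bf The method.}
The essential case is that of three variables, with $\me(f)=\lct(f)<1$. If the threshold is computed
by a monomial valuation, then ($\star$) follows from the weighted B\'ezout inequality and from a
convexity argument that we borrow from \cite{DP}. In three variables such a valuation need not
exist, a phenomenon that goes back to Varchenko's examples of functions without adapted
coordinates \cite{Var}.

We use a Koll\'ar component instead. Normality of its graded ring forces it to be a tube, of some
depth $\delta\geq0$, around one weighted homogeneous surface. The derivatives of $f$ have values along
this tube that are too small by $\delta$. We show that the tube contains a piece of the polar surface
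$\{f_x=0\}$, and that the tube of depth $2\delta$ around this piece recovers the missing values.
Doubling the depth is affordable because the surface has multiplicity at least $2$. That divisors
computing a threshold less than $1$ impose extra vanishing on the Jacobian ideal was observed by
Cluckers and Musta\c{t}\u{a} \cite{CM}; we need a version that distinguishes the three derivatives.

\section{Definitions and background}

We work over $\CC$, and all invariants are taken at the origin. We denote by $(\shO,\fm)$ the local
ring of $\AAA^n$ there. By finite determinacy, a germ with an isolated singularity may be assumed
to be a polynomial.

\subsection{Milnor numbers and the minimal exponent}\label{sub:milnor}
The $\mu^{(i)}$ do not depend on the choice of coordinates \cite{Te73}. We have $\theta_1=m-1$, where
$m$ is the multiplicity of $f$, and Teissier's inequalities \cite{Te77b} state that
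\begin{equation}\label{mink}
1\leq\theta_1\leq\theta_2\leq\cdots\leq\theta_n.
\end{equation}
We use three standard properties of the minimal exponent. First, $\lct(f)=\min\{\me(f),1\}$. Second,
$\me(g+x^2)=\me(g)+\frac12$ if $x$ is a new variable; see \cite{Sai}. Third, the minimal exponent of a
semi-quasi-homogeneous singularity of degree $1$ is the sum of the weights. Here
\emph{semi-quasi-homogeneous of degree $1$} means that all monomials have weight at least $1$, and that
the part of weight $1$ has an isolated singularity.

\begin{lemma}\label{susp}
If $g$ has an isolated singularity in $n$ variables and $x$ is a new variable, then
$\mu^{(i+1)}(g+x^2)=\mu^{(i)}(g)$ for $0\leq i\leq n$. In particular $T(g+x^2)=T(g)+\frac12$.
\end{lemma}

\begin{proof}
This is clear for $i=n$, so let $i<n$. The restriction of $g+x^2$ to a general subspace of dimension
$i+1$ is $h+\lambda\ell^2$. Here $h$ is the restriction of $g$ to a general subspace of dimension $i+1$,
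the linear form $\ell$ is general, and so is $\lambda\in\CC$. Choose coordinates $y_1,\ldots,y_i,\ell$, and
let $\Gamma$ be the polar curve $\{h_{y_1}=\cdots=h_{y_i}=0\}$. We have $\Gamma\cdot\{\ell=0\}=\mu^{(i)}(g)$,
and $\{\ell=0\}$ is transverse to every branch of $\Gamma$ by \cite{Te77a}. Since $h_\ell$ vanishes at the
origin, $h_\ell+2\lambda\ell$ has the same order as $\ell$ on every branch. Hence
$\mu(h+\lambda\ell^2)=\Gamma\cdot\{h_\ell+2\lambda\ell=0\}=\mu^{(i)}(g)$.
\end{proof}

The following notion records what our estimates will produce.

\begin{definition}
A tuple $(W_1,\ldots,W_n)$ of numbers in $(0,\frac12]$ is \emph{admissible} for $f$ if
$$\mu^{(k)}\geq\prod_{i\leq k}\Big(\frac{1}{W_i}-1\Big)\quad\text{for}\quad 1\leq k\leq n.$$
It is \emph{strictly admissible} if, in addition, the inequality for $k=n$ is strict.
\end{definition}

\begin{lemma}\label{convex}
If $(W_i)$ is admissible, then $T(f)\leq\sum_iW_i$. If equality holds, then $W_i=t_i$ for all $i$; in
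particular, $(W_i)$ is not strictly admissible.
\end{lemma}

\begin{proof}
The function $\psi(\sigma)=1/(1+e^\sigma)$ is decreasing and strictly convex on $[0,\infty)$. Put
$\sigma_i=\log\theta_i$ and $\ell_i=\log(1/W_i-1)$, so that $t_i=\psi(\sigma_i)$ and $W_i=\psi(\ell_i)$. By
(\ref{mink}), the numbers $\lambda_i=-\psi'(\sigma_i)$ are positive and nonincreasing. Convexity gives
$W_i\geq t_i+\lambda_i(\sigma_i-\ell_i)$, with equality only if $W_i=t_i$. With $\lambda_{n+1}=0$, we have
$$\sum_i\lambda_i(\sigma_i-\ell_i)=\sum_k(\lambda_k-\lambda_{k+1})\Big(\log\mu^{(k)}-\sum_{i\leq k}\ell_i\Big)\geq0,$$
and the lemma follows.
\end{proof}

\subsection{Valuations}
By a \emph{divisorial valuation} we mean a positive rational multiple of $\ord_E$, for a prime divisor
$E$ on some normal model of a function field. Its log discrepancy over $\AAA^n$, scaled accordingly,
is denoted by $A(\cdot)$. If $w$ is centered at the origin, we put
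$$\fa_\lambda(w)=\{g\in\shO\mid w(g)\geq\lambda\},\qquad
\vol(w)=\liminf_{\lambda\to\infty}\frac{n!\,\dim\shO/\fa_\lambda(w)}{\lambda^n}.$$
We write $\gr_w\shO$ for the associated graded ring. A monomial valuation with weights $u_i$ has log
discrepancy $\sum u_i$ and volume $1/\prod u_i$.

\begin{lemma}\label{bezout}
If $g_1,\ldots,g_n$ generate an $\fm$-primary ideal and $w(g_i)\geq\beta_i$, with $\beta_i\in\QQ_{>0}$, then
$\dim\shO/(g_1,\ldots,g_n)\geq\beta_1\cdots\beta_n\cdot\vol(w)$.
\end{lemma}

\begin{proof}
Choose $N$ such that all $N/\beta_i$ are positive integers, and let
$I=(g_1^{N/\beta_1},\ldots,g_n^{N/\beta_n})$. Since $I^k\subseteq\fa_{kN}(w)$ for all $k$, we have
$e(I)\geq N^n\vol(w)$. On the other hand, $e(I)$ equals $N^n/\prod\beta_i$ times the colength of
$(g_1,\ldots,g_n)$.
\end{proof}

\begin{lemma}\label{logforms}
Let $w$ be a divisorial valuation of a function field $F$ of transcendence degree $n$. Suppose that
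the initial forms of $g_1,\ldots,g_n\in F^*$ are algebraically independent over $\CC$.
\begin{enumerate}
\item[i)] We have $w(\partial g/\partial g_i)\geq w(g)-w(g_i)$ for every $g\in F$.
\item[ii)] If $F$ is finite over $\CC(x_1,\ldots,x_n)$, with all $w(x_i)\geq0$, and
$dx_1\wedge\cdots\wedge dx_n=h\cdot\frac{dg_1}{g_1}\wedge\cdots\wedge\frac{dg_n}{g_n}$, then the restriction of
$w$ to $\CC(x_1,\ldots,x_n)$ has log discrepancy $w(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction of $w$ to $\CC(g_1,\ldots,g_n)$ is toric. Hence the $dg_i/g_i$ form a basis of the
$1$-forms with log poles at the generic point of the corresponding divisor. In characteristic zero,
such a basis pulls back to a basis under any finite extension. The dual derivations
$g_i\,\partial/\partial g_i$ are therefore logarithmic, which gives i). The log discrepancy is the value of
$dx_1\wedge\cdots\wedge dx_n$ relative to a generator of the top forms with log poles, which gives ii).
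\end{proof}

We also rely on the following three results.

\smallskip

\noindent\emph{Koll\'ar components} (see \cite[Lemma~1]{Xu} and \cite[Section~2]{LX}). The log canonical
threshold of an $\fm$-primary ideal is computed by a Koll\'ar component $E$ over the origin. The ring
$\gr_{\ord_E}\shO$ is the section ring of an ample $\QQ$-divisor on the normal variety $E$, so it is a
normal domain.

\smallskip

\noindent\emph{Discs} (see \cite{APZ}). Let $\overline L$ be an algebraically closed valued field. For
$\rho\in\overline L$ and $r$ in the value group, define a valuation on $\overline L(x)$ by
$$v_{\rho,r}\Big(\sum_ic_i(x-\rho)^i\Big)=\min_i\{v(c_i)+ir\}.$$
Every extension of the valuation to $\overline L(x)$ with transcendental residue field extension has
this form. The center $\rho$ may be replaced by any point of the closed disc $\{v(x-\rho)\geq r\}$. By the
theory of Newton polygons, the largest index attaining the minimum is the number of roots of the
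polynomial in this disc.

\smallskip

\noindent\emph{Restriction of multiplier ideals} (see \cite[Section~9.5.A]{Laz}). Let $H$ be a smooth
divisor in a smooth variety $X$, and $D$ an effective $\QQ$-divisor whose support does not contain
$H$. For rational $0<\epsilon\leq1$, we have $\J(H,D|_H)\subseteq\J\big(X,D+(1-\epsilon)H\big)\cdot\shO_H$.

\section{The valuation computing the threshold}\label{sec:val}

Throughout this section $n\in\{2,3\}$, and $f$ has an isolated singularity with
$$\gamma:=\lct(f)<1.$$

\subsection{Adapted coordinates}
Any divisor computing $\gamma$ is centered at the origin, because $\{f=0\}$ is smooth elsewhere and
$\gamma<1$. It follows that $\fa=(f)+\fm^N$ has threshold $\gamma$ for $N\gg0$. A Koll\'ar component $E$
computing $\lct(\fa)$ satisfies $A(\ord_E)=\gamma\ord_E(\fa)\leq\gamma\ord_E(f)$, so it also computes
$\lct(f)$. With $v=\ord_E/\ord_E(f)$, we have
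$$v(f)=1,\qquad A(v)=\gamma,\qquad\text{and}\quad\gr_v\shO\ \text{is normal}.$$

The images of the ideals $\fa_\lambda(v)$, for $\lambda>0$, give a filtration of $\fm/\fm^2$. It is zero for
$\lambda\gg0$, by Izumi's inequality. Choose a basis compatible with this filtration, and lift each
basis vector to an element of the largest possible value. For $n=3$ this gives local coordinates
$x,y,z$ with values
$$a=v(x)\ \geq\ b=v(y)\ \geq\ c=v(z)=v(\fm).$$
For $n=2$ we call the coordinates $x,z$ and omit $y$. We refer to $a,b,c$ as the \emph{weights} of the
variables. By construction:
\begin{equation}\label{adapted}
\begin{gathered}
\text{if the linear part of $g\in\fm$ involves a variable of weight $w$,}\\
\text{then $v(g)\leq w$.}
\end{gathered}
\end{equation}
These properties survive if we add to $y$ a multiple of $x$, and to $z$ a linear combination of $x$
and $y$. We may thus assume that the $x$-axis and, for $n=3$, the plane $\{z=0\}$ are general. Then $f$
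has order $m$ on the $x$-axis, and for $n=3$ we have
\begin{equation}\label{colengths}
\mu^{(2)}=\dim\shO/(f_x,f_y,z),\qquad\mu^{(3)}=\dim\shO/(f_x,f_y,f_z).
\end{equation}
Finally, we replace $f$ by a Taylor polynomial of large degree in the new coordinates, and restrict
$v$ to the field that they generate. By finite determinacy, this affects none of the properties
above. So from now on $f$ is a polynomial in the adapted coordinates.

\begin{lemma}\label{indep}
The initial forms of the last two coordinates are algebraically independent in $\gr_v\shO$. In
particular, $v$ is monomial if $n=2$.
\end{lemma}

\begin{proof}
We use the notation for $n=3$. Suppose that the initial forms $\bar y,\bar z$ are dependent. Since
$\gr_v\shO$ is a graded domain, after rescaling $y$ we have $\bar y^q=\bar z^p$, with $p,q$ coprime positive
integers. There is then a homogeneous element $\tau$ of the fraction field with $\tau^q=\bar z$ and
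$\tau^p=\bar y$. By normality, $\tau\in\gr_v\shO$. Its degree is $c/q$, while $c$ is the smallest positive
degree in this ring. Therefore $q=1$ and $v(y-z^p)>b$, which contradicts (\ref{adapted}).
\end{proof}

\subsection{The monomial case}

\begin{proposition}\label{monomial}
If $v$ is monomial in the adapted coordinates, then its weights form an admissible tuple with sum
$\gamma$.
\end{proposition}

\begin{proof}
Let $k$ be the largest exponent of $x$ in a monomial of $f$ of weight $1$. If we lower the weight of $x$
by a small $\epsilon>0$, then the log discrepancy becomes $\gamma-\epsilon$ and the value of $f$ becomes
$1-k\epsilon$. Hence $\gamma-\epsilon\geq\gamma(1-k\epsilon)$, so $k\geq1/\gamma>1$. Since $ka\leq1$, all
weights are at most $\frac12$.

Since $x^m$ occurs in $f$, we have $ma\geq1$, that is, $\mu^{(1)}\geq1/a-1$. The derivative of $f$ with
respect to a variable of weight $w$ has value at least $1-w$. The remaining inequalities follow from
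Lemma~\ref{bezout}, applied to the Jacobian ideal and, for $n=3$, to $(f_x,f_y,z)$.
\end{proof}

\subsection{Tubes}\label{sub:tubes}
For the rest of this section $n=3$, and $v$ is not monomial in $x,y,z$. By Lemma~\ref{indep}, the kernel
of the map $\CC[x,y,z]\to\gr_v\shO$ given by the initial forms is a prime ideal of height one. It is
generated by an irreducible weighted homogeneous polynomial $\varphi$ that involves $x$. Let $e$ be its
weighted degree. Since $v(\varphi)>e$, it follows from (\ref{adapted}) that $\varphi$ has no linear term.
Now $\varphi$ has a monomial that is divisible by $x$, and one that is not divisible by $z$. Hence
\begin{equation}\label{degree}
e\geq a+c\qquad\text{and}\qquad e\geq2b.
\end{equation}

Let $\overline L$ be an algebraic closure of $L=\CC(y,z)$, and extend $v$ to $\overline L(x)$. The residue
fields of $v$ on $L(x)$ and on $L$ have transcendence degrees $2$ and $1$ over $\CC$. Therefore
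$v=v_{\rho,r}$ for some $\rho\in\overline L$ and $r\in\QQ$. We have $a=\min\{r,v(\rho)\}$. If $r=a$, then
$v=v_{0,a}$ is monomial. Thus
$$v(\rho)=a\qquad\text{and}\qquad r=a+\delta\quad\text{with}\quad\delta>0.$$
For rational $s\geq0$ we put $v_s=v_{\rho,a+s}$, and think of it as a tube of depth $s$. On $\CC[x,y,z]$, the
valuation $v_0$ is monomial with weights $a,b,c$, while $v_\delta=v$. Since
$dx\wedge dy\wedge dz=d(x-\rho)\wedge dy\wedge dz$, Lemma~\ref{logforms} gives $A(v_s)=a+b+c+s$. In particular,
\begin{equation}\label{gamma}
\gamma=a+b+c+\delta.
\end{equation}

\begin{lemma}\label{volume}
Let $P\in\CC[x,y,z]$ be nonzero, and let $j$ be the exponent of $\varphi$ in its initial form with respect
to $v_0$. If $P=\sum p_i(x-\rho)^i$, then $j$ is the smallest index with $v(p_j)+ja=v_0(P)$. Moreover, for
every $s\geq0$,
$$v_s(P)\leq v_0(P)+js\qquad\text{and}\qquad\vol(v_s)\geq\frac{1}{abc\,(1+s/e)}.$$
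\end{lemma}

\begin{proof}
The smallest such index is the multiplicity of the initial form $\bar\rho$ of $\rho$ as a root of the
initial form of $P$. Up to a factor in $\CC(y,z)$, the polynomial $\varphi$ is the minimal polynomial of
$\bar\rho$, and it has simple roots. This proves the first assertion, and the bound on $v_s(P)$ follows
from $v_s(P)\leq v(p_j)+j(a+s)$.

Choose weighted homogeneous polynomials $\psi_\alpha$ that give a basis of $\CC[x,y,z]/(\varphi)$. Consider the
products $\varphi^j\psi_\alpha$ with $\deg\psi_\alpha+j(e+s)<\lambda$. Let $P$ be a nontrivial linear combination
of them. Among its terms of least weighted degree, choose one with least $j$. This $j$ is the exponent of
$\varphi$ in the initial form of $P$, so
$$v_s(P)\leq\deg\psi_\alpha+je+js<\lambda.$$
The products are thus linearly independent modulo $\fa_\lambda(v_s)$. They are counted by the series
$$\frac{1-q^e}{(1-q^a)(1-q^b)(1-q^c)(1-q^{e+s})},$$
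hence their number is asymptotic to $\frac{\lambda^3}{6}\cdot\frac{e}{abc(e+s)}$.
\end{proof}

\begin{lemma}\label{polar}
The disc $\{v(x-\rho)\geq a+\delta\}$ contains a root of $f_x\in\overline L[x]$, and $e+\delta\leq\frac12$.
\end{lemma}

\begin{proof}
Write $f=\sum c_i(x-\rho)^i$, and let $k$ be the largest index with $v(c_k)+k(a+\delta)=1$. For small rational
$\epsilon>0$, the valuation $v_{\delta-\epsilon}$ has log discrepancy $\gamma-\epsilon$ and takes the value
$1-k\epsilon$ on $f$. As in Proposition~\ref{monomial}, we get $k\geq1/\gamma$, hence $k\geq2$. The residue
characteristic is zero, so the corresponding index for $f_x$ is $k-1\geq1$. This gives a root of $f_x$ in the
disc.

Let $j$ be the exponent of $\varphi$ in the $v_0$-initial form of $f$. By Lemma~\ref{volume} and the choice of
$k$,
$$v(c_j)+ja\leq v(c_k)+ka\quad\text{and}\quad v(c_k)+k(a+\delta)\leq v(c_j)+j(a+\delta).$$
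Adding these inequalities gives $k\leq j$. Therefore
$$1=v(c_k)+ka+k\delta\geq v_0(f)+k\delta\geq je+k\delta\geq2(e+\delta).\qedhere$$
\end{proof}

By (\ref{degree}) and Lemma~\ref{polar}, both $a+\delta$ and $b+\delta$ are less than $\frac12$. From now on we
choose the center $\rho$ to be a root of $f_x$. This does not change $v_s$ for $s\leq\delta$, and
Lemma~\ref{volume} holds for any choice of center.

\subsection{Estimates for the Milnor numbers}
The next proposition is the main step.

\begin{proposition}\label{estimates}
The tube of depth $2\delta$ gives
\begin{equation}\label{doubled}
\mu^{(2)}\geq P_2:=\frac{(1-a)(1-b)}{ab\,(1+2\delta/e)},\qquad\mu^{(3)}\geq P_2\cdot\frac{1-c}{c}.
\end{equation}
The tube of depth $\delta$ gives
\begin{equation}\label{simple}
\mu^{(2)}\geq P_1:=\frac{(1-a-\delta)(1-b-\delta)}{ab\,(1+\delta/e)},\qquad
\mu^{(3)}\geq P_1\cdot\frac{1-c-\delta}{c}.
\end{equation}
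\end{proposition}

\begin{proof}
Write $f=\sum c_i(x-\rho)^i$. We have $v(c_i)\geq1-i(a+\delta)$, and $c_1=0$ by the choice of $\rho$. Hence
$f_x=\sum_{i\geq2}ic_i(x-\rho)^{i-1}$. For $s\geq\delta$, the $i$-th term has $v_s$-value at least
$1-a-\delta+(i-1)(s-\delta)$, so
$$v_s(f_x)\geq1-a-2\delta+s.$$
The derivation $\partial_y$ extends uniquely to $\overline L$. By Lemmas~\ref{indep} and \ref{logforms}, it
lowers values there by at most $b$. We have
$$f_y=\sum_i(\partial_yc_i)(x-\rho)^i-(\partial_y\rho)f_x.$$
The sum has $v_s$-value at least $1-b$, and $v(\partial_y\rho)\geq a-b$. The same argument applies to
$\partial_z$. For $\delta\leq s\leq2\delta$ we conclude that
$$v_s(f_y)\geq1-b-2\delta+s\qquad\text{and}\qquad v_s(f_z)\geq1-c-2\delta+s.$$
Since $v_s(z)=c$, the assertions follow from (\ref{colengths}) and Lemmas~\ref{bezout} and \ref{volume}, by
taking $s=2\delta$ and $s=\delta$.
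\end{proof}

It remains to bound the multiplicity. Here too, only half of $\delta$ is lost.

\begin{lemma}\label{mult}
We have $1/m\leq a+\delta/2$.
\end{lemma}

\begin{proof}
Let $0<\lambda<2/m$ and $0<\epsilon<1$ be rational. The multiplier ideal of $f^\lambda$ on the $x$-axis contains
$x$. Apply the restriction theorem twice, to the $x$-axis in $\{z=0\}$ and to $\{z=0\}$ in $\AAA^3$. This gives
$g\in\J\big(f^\lambda y^{1-\epsilon}z^{1-\epsilon}\big)$ whose restriction to the $x$-axis is $x$. By the definition
of multiplier ideals,
$$v(g)+\gamma>\lambda+(1-\epsilon)(b+c),$$
while $v(g)\leq a$ by (\ref{adapted}). Letting $\lambda\to2/m$ and $\epsilon\to0$, and using (\ref{gamma}), we get
$2a+\delta\geq2/m$.
\end{proof}

\section{Proofs of the main results}

\subsection{Admissible weights in the non-monomial case}

\begin{proposition}\label{curved}
In the setting of \S\ref{sub:tubes}, if $m\geq3$, then there is a strictly admissible tuple with sum
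$\gamma$.
\end{proposition}

\begin{proof}
Put $t=1/m$. Note that the condition for $k=1$ in the definition of admissibility says that $W_1\geq t$.

\smallskip

\noindent\emph{Case 1: $t\leq a$.} We take $(a,\,b+\delta,\,c)$. Since $e\geq2b$, we have
$ab(1+2\delta/e)\leq a(b+\delta)$. Hence $P_2>(1/a-1)\big(1/(b+\delta)-1\big)$, and we conclude by (\ref{doubled}).

\smallskip

\noindent\emph{Case 2: $e(a+b)\geq4ab$.} We take $(a+\delta/2,\,b+\delta/2,\,c)$. The first entry is at least $t$ by
Lemma~\ref{mult}. We have
$$(a+\delta/2)(b+\delta/2)>ab+\delta(a+b)/2\geq ab(1+2\delta/e),$$
and we again conclude by (\ref{doubled}).

\smallskip

Suppose from now on that we are in neither case. Then $e<4ab/(a+b)\leq a+b$, so no monomial of $\varphi$ is
divisible by $x^2$ or $xy$. It follows that $\varphi$ contains monomials $xz^\kappa$ and $y^j$, with $\kappa\geq1$ and
$j\geq2$. If $j\geq3$, then $e\geq3b$ and $e>a$, which would put us in Case 2. Therefore
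$$e=2b\qquad\text{and}\qquad c\leq2b-a.$$
We introduce
$$s=t-a,\qquad d=\delta-2s,\qquad W=b+\delta-s.$$
Here $s>0$, and $d\geq0$ by Lemma~\ref{mult}. Note that $0<W<\frac12$, that $b=W-s-d$, and that $t+W+c=\gamma$.

\smallskip

\noindent\emph{Case 3: $\frac1W\leq\frac1t+\frac1{1-t}+\frac1{1-W}$.} We take $(t,W,c)$. Since
$P_2=\frac{(1-a)(1-b)}{a(W+s)}$ and $1-b\geq1-W+s$, we have
$$\frac{P_2}{(1/t-1)(1/W-1)}\geq
\frac{\big(1+\frac st\big)\big(1+\frac s{1-t}\big)\big(1+\frac s{1-W}\big)}{1+\frac sW}>1.$$
We conclude once more by (\ref{doubled}).

\smallskip

\noindent\emph{Case 4: the remaining case.} We now have
\begin{equation}\label{case4}
\frac1W>m+\frac{m}{m-1}+\frac1{1-W}>m+2,
\end{equation}
and we use (\ref{simple}) instead. Put $q=2W-t$. Since $W<t$ and $2b-a=q-s-2d$, we have
\begin{equation}\label{qbounds}
0<c\leq q-s-2d\qquad\text{and}\qquad q<W<\tfrac15.
\end{equation}
We take $(t,W',c')$, where $W'=W-q\delta$ and $c'=c+q\delta$. The entries lie in $(0,\frac12]$ and their sum is
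$\gamma$.

By (\ref{qbounds}), we have $q(1-\delta)=q-2qs-qd\geq c$. This says that $c'\geq c/(1-\delta)$, or equivalently
$(1-c-\delta)/c\geq1/c'-1$. In view of (\ref{simple}), it is therefore enough to show that
\begin{equation}\label{goal}
P_1>(1/t-1)(1/W'-1).
\end{equation}
In terms of the new parameters,
$$P_1=\frac{(1-t-s-d)(1-W-s)}{(t-s)(W-d/2)}.$$
We also have
$$\frac{1/W-1}{1/W'-1}\geq\Big(1-\frac{q\delta}{W}\Big)\Big(1-\frac{q\delta}{1-W}\Big)
\geq1-\frac{q\delta}{W(1-W)}.$$
Hence the ratio of the two sides of (\ref{goal}) is at least
$$\frac{(1-\alpha_1)(1-\alpha_2)(1-\alpha_3)}{(1-ms)\big(1-\frac d{2W}\big)},$$
where
$$\alpha_1=\frac{s+d}{1-t},\qquad\alpha_2=\frac s{1-W},\qquad\alpha_3=\frac{q(2s+d)}{W(1-W)}.$$
All $\alpha_i$ lie in $(0,1)$, so the numerator is at least $1-\alpha_1-\alpha_2-\alpha_3$. The denominator equals
$1-ms-d(1-ms)/(2W)$. Comparing the coefficients of $d$ and of $s$, we see that (\ref{goal}) follows from the two
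inequalities
\begin{gather}
\frac1{1-t}+\frac{q}{W(1-W)}\leq\frac{1-ms}{2W},\label{dcoef}\\
\frac1{1-t}+\frac1{1-W}+\frac{2q}{W(1-W)}<m.\label{scoef}
\end{gather}

For (\ref{dcoef}), note that $s<q$, so $1-ms>1-mq=2(1-mW)$. By (\ref{case4}), the right-hand side is thus larger
than
$$\frac1W-m>\frac1{1-t}+\frac1{1-W},$$
and this exceeds the left-hand side because $q<W$.

For (\ref{scoef}), put $p=1/W$. We have $p<2m$ since $q>0$, and the inequality reads
$$\Big(5-\frac{2p}m\Big)\frac p{p-1}<\frac{m(m-2)}{m-1}.$$
The left-hand side is a decreasing function of $p$ for $1<p<2m$.
\begin{itemize}
\item If $m\geq5$, then $p>m+2\geq7$. The left-hand side is less than $3\cdot\frac76$, and the right-hand side is at
least $\frac{15}4$.
\item If $m=4$, then $p>6$. The left-hand side is less than $\frac{12}5<\frac83$.
\item If $m=3$, then $W>\frac16$, so (\ref{case4}) gives $p>\frac92+\frac65=\frac{57}{10}$. The left-hand side is less
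than $\frac65\cdot\frac{57}{47}<\frac32$.
\end{itemize}
This proves (\ref{scoef}), and with it the proposition.
\end{proof}

\subsection{The inequality and its consequences}

\begin{proof}[Proof of Theorem~\ref{main}]
If $f$ is semi-quasi-homogeneous of degree $1$ with weights $t_i$, then $\me(f)=\sum t_i=T(f)$. We need to prove
the inequality and the converse.

By the splitting lemma, $f$ is equivalent to the sum of a nondegenerate quadratic form and a function $g$ of
multiplicity at least $3$ in $r\leq3$ other variables. The case $r=0$ is clear. By Lemma~\ref{susp}, each square
adds $\frac12$ to both $\me$ and $T$, and it adds a term $\frac12$ to the list of the $t_i$. We may thus assume that
$f=g$, so that $n\leq3$ and $m\geq3$. If $n=1$, then $f$ is equivalent to $x^m$ and equality holds.

Suppose that $\lct(f)=1$. Since $\lct(f)\leq n/m$, we have $n=m=3$. By (\ref{mink}), all $t_i$ are at most $\frac13$, so
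$T(f)\leq1\leq\me(f)$. If equality holds, then all $\theta_i$ equal $2$, so $\mu^{(3)}=8$. The three derivatives of $f$
lie in $\fm^2$, and their intersection number is $8$ only if their quadratic parts have no common nonzero root.
Hence $f$ is semi-quasi-homogeneous with weights $\frac13$.

Suppose now that $\gamma=\lct(f)<1$. Then $\me(f)=\gamma$, and we are in the setting of Section~\ref{sec:val}. If $v$ is
not monomial in the adapted coordinates, then $n=3$ by Lemma~\ref{indep}, and Proposition~\ref{curved} and
Lemma~\ref{convex} give $T(f)<\gamma$. If $v$ is monomial, then Proposition~\ref{monomial} and Lemma~\ref{convex} give
$T(f)\leq\gamma$.

In the case of equality, $v$ is therefore monomial, its weights are the $t_i$, and $\mu^{(n)}=\prod(1/t_i-1)$. The
derivative of $f$ with respect to the $i$-th variable has weighted order at least $1-t_i$. So equality holds in the
weighted B\'ezout inequality, and the parts of weight $1-t_i$ of these derivatives have no common nonzero root. (To
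reduce this to the usual statement about tangent cones, replace the $i$-th variable by its $Nt_i$-th power, for $N$
sufficiently divisible.) This says that the part of $f$ of weight $1$ has an isolated singularity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{milnor}]
By Lemma~\ref{susp}, the first $n-r$ of the $\theta_i$ equal $1$, and the product of the others is $\mu$. The first
assertion follows from Theorem~\ref{main} and the convexity of $\psi(\sigma)=1/(1+e^\sigma)$ on $[0,\infty)$.

For $n=3$, the same convexity applied to all three terms gives $\me(f)\geq T(f)\geq3/(\mu^{1/3}+1)$. If equality holds,
then the $t_i$ are equal and $f$ is semi-quasi-homogeneous with these weights, so its projectivized tangent cone is
smooth. Conversely, in that case $\me(f)=3/m$ and $\mu=(m-1)^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{krat}]
Combine Theorem~\ref{main} with the characterizations of $k$-Du Bois and $k$-rational hypersurfaces from \cite{MOPW},
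\cite{JKSY} and \cite[Theorem~E]{MP}, recalled in the Introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{general}]
Let $f_i$ be the restriction of $f$ to the $i$-dimensional member of a general flag of linear subspaces. The main
theorem of \cite{DM} gives $\me(f_i)\geq\me(f_{i-1})+1/(\Theta_i+1)$ for $i\geq2$. The Hessian of $f_j$ has rank $n-r$, so
$f_j$ has corank at most $3$. Theorem~\ref{main} gives $\me(f_j)\geq t_1+\cdots+t_j$, and the corollary follows.
\end{proof}

\begin{example}\label{ex}
Let $g=g_5+\ell^N$, where $g_5$ defines a plane quintic with exactly one singular point, a node, $\ell$ is a general
linear form, and $N\geq6$. We have $\mu^{(1)}=4$ and $\mu^{(2)}=16$, while $\mu^{(3)}=N+59$ by the L\^e--Yomdin formula. The
branch of the polar curve in the direction of the node has polar quotient $N-1$, and the other branches have polar
quotient $4$. Thus Teissier's inequality gives $\me(g)\geq\frac25+\frac1N$, while Theorem~\ref{main} gives
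$$\me(g)\geq\frac25+\frac{16}{N+75}.$$
Consider the sum of $g$ and $2k+1$ squares of new variables. The first bound shows that it is $k$-rational for
$N\leq9$, and the second one shows this for $N\leq84$.
\end{example}

\begin{remark}[Larger corank]\label{higher}
We used the assumption $n\leq3$ in three places. It reduces the problem to the log canonical threshold. It
guarantees, through Lemma~\ref{indep}, that the initial forms of the coordinates satisfy at most one relation.
Finally, it keeps the estimates in Case 4 of Proposition~\ref{curved} within range. The second point is the serious
one. In four variables the initial forms could, for instance, generate the cone over a twisted cubic. The proof of
Lemma~\ref{volume} does not apply to a tube around such a variety, and we do not have a substitute.
\end{remark}

\begin{thebibliography}{MOPW}

\bibitem[APZ]{APZ}
V.~Alexandru, N.~Popescu, and A.~Zaharescu, \emph{A theorem of characterization of residual transcendental
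extensions of a valuation}, J. Math. Kyoto Univ. \textbf{28} (1988), 579--592.

\bibitem[CM]{CM}
R.~Cluckers and M.~Musta\c{t}\u{a}, \emph{An invariant detecting rational singularities via the log canonical
threshold}, preprint arXiv:1901.08111 (2019).

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein, and M.~Musta\c{t}\u{a}, \emph{Multiplicities and log canonical threshold}, J. Algebraic Geom.
\textbf{13} (2004), 603--615.

\bibitem[DP]{DP}
J.-P.~Demailly and H.~H.~Pham, \emph{A sharp lower bound for the log canonical threshold}, Acta Math. \textbf{212}
(2014), 1--9.

\bibitem[DM]{DM}
B.~Dirks and M.~Musta\c{t}\u{a}, \emph{Minimal exponents of hyperplane sections: a conjecture of Teissier}, J. Eur.
Math. Soc. \textbf{25} (2023), 4813--4840.

\bibitem[EM]{EM}
E.~Elduque and M.~Musta\c{t}\u{a}, \emph{On a conjecture of Teissier: the case of log canonical thresholds}, Sb.
Math. \textbf{212} (2021).

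\bibitem[JKSY]{JKSY}
S.-J.~Jung, I.-K.~Kim, M.~Saito, and Y.~Yoon, \emph{Higher Du Bois singularities of hypersurfaces}, Proc. Lond.
Math. Soc. (3) \textbf{125} (2022), 543--567.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer-Verlag, Berlin, 2004.

\bibitem[LX]{LX}
C.~Li and C.~Xu, \emph{Stability of valuations and Koll\'ar components}, J. Eur. Math. Soc. \textbf{22} (2020),
2573--2627.

\bibitem[Loe]{Loe}
F.~Loeser, \emph{Exposant d'Arnold et sections planes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984),
485--488.

\bibitem[Mus]{Mus}
M.~Musta\c{t}\u{a}, \emph{On some invariants of hypersurface singularities}, preprint arXiv:2603.15579 (2026).

\bibitem[MOPW]{MOPW}
M.~Musta\c{t}\u{a}, S.~Olano, M.~Popa, and J.~Witaszek, \emph{The Du Bois complex of a hypersurface and the minimal
exponent}, Duke Math. J. \textbf{172} (2023), 1411--1436.

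\bibitem[MP]{MP}
M.~Musta\c{t}\u{a} and M.~Popa, \emph{On $k$-rational and $k$-Du Bois local complete intersections}, arXiv preprint
(2022).

\bibitem[Sai]{Sai}
M.~Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem[Te73]{Te73}
B.~Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque \textbf{7--8} (1973),
285--362.

\bibitem[Te77a]{Te77a}
B.~Teissier, \emph{Vari\'et\'es polaires I. Invariants polaires des singularit\'es d'hypersurfaces}, Invent. Math.
\textbf{40} (1977), 267--292.

\bibitem[Te77b]{Te77b}
B.~Teissier, \emph{Sur une in\'egalit\'e \`a la Minkowski pour les multiplicit\'es}, appendix to a paper of
D.~Eisenbud and H.~Levine, Ann. of Math. (2) \textbf{106} (1977), 38--44.

\bibitem[Te80]{Te80}
B.~Teissier, \emph{Poly\`edre de Newton jacobien et \'equisingularit\'e}, S\'eminaire sur les singularit\'es, Publ.
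Math. Univ. Paris VII \textbf{7} (1980), 193--221.

\bibitem[Var]{Var}
A.~N.~Varchenko, \emph{Newton polyhedra and estimation of oscillating integrals}, Funct. Anal. Appl. \textbf{10}
(1976), 175--196.

\bibitem[Xu]{Xu}
C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}

\end{document}
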